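\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title[The Erd\H{o}s--Rado problem for triples]{The Erd\H{o}s--Rado problem for triples below $\omega^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $\omega_1\to(\alpha,n)^3$ for all $\alpha<\omega^4$ and $n<\omega$, and that the same holds for every uncountable set of reals in place of $\omega_1$. The relation for $\omega_1$ was previously known for $\alpha\le\omega\cdot2+1$; in particular, we settle the open case $\omega_1\to(\omega\cdot2+2,4)^3$. We obtain a canonical form for colorings of triples and combine it with an analysis of monochromatic diagrams.
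\end{abstract}

\maketitle

\section*{Introduction}

Much less is known about colorings of triples of countable ordinals than about colorings of pairs. Baumgartner and Hajnal~\cite{BH} proved that $\omega_1\to(\alpha)^2_k$ for all $\alpha<\omega_1$ and $k<\omega$. For triples one has $\omega_1\not\to(\omega+2,\omega)^3$ (see~\cite{HL}), so a long homogeneous set can be expected only when the goal in the other color is finite. The resulting problem goes back to Erd\H{o}s and Rado~\cite{ER}.

To state it, let $\Lambda$ be a linear order. Write $\Lambda\to(\alpha,n)^3$ if every $g:[\Lambda]^3\to2$ has either a homogeneous set of order type $\alpha$ in color $0$ or a homogeneous set of size $n$ in color $1$. Does $\omega_1\to(\alpha,n)^3$ hold for all $\alpha<\omega_1$ and $n<\omega$? The same question has been asked about the real line.

Erd\H{o}s and Rado proved $\mathbb{R}\to(\omega+m,4)^3$ for finite $m$. Milner and Prikry proved $\omega_1\to(\omega+m,4)^3$ in~\cite{MP1} and $\omega_1\to(\omega\cdot2+1,4)^3$ in~\cite{MP2}. Jones replaced $4$ by an arbitrary $n$ in both results~\cite{J1,J2}. As far as we know, the bound $\omega\cdot2+1$ has not been improved since 1991, even for $n=4$, and $\omega_1\to(\omega\cdot2+2,4)^3$ has remained the first open case.

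In this paper we settle that case, together with the cases $\omega\cdot3$, $\omega^2$ and $\omega^3$. We prove the following.

\begin{enumerate}
\item For all $\alpha<\omega^4$ and $n<\omega$, we have $\omega_1\to(\alpha,n)^3$.
\item The same relations hold for every uncountable set of reals with its usual order.
\item Under Martin's Axiom and $\neg$CH, colorings of triples have a canonical form on sets of every order type below $\omega^\omega$. This assumption is eliminated from (1) and (2) by absoluteness.
\item The canonical form by itself cannot give the case $\alpha=\omega^4$.
\end{enumerate}
We do not solve the full problem: the cases $\alpha\ge\omega^4$ are left open.

Our notion of infinite rank has a parallel in the work of Kolesnikov and Lambie-Hanson on amalgamation in coloring classes~\cite{KL}. They attach an existence rank to the \emph{diagram} of a finite monochromatic structure rather than to the structure itself, and they construct models by coloring a set of sequences according to the pattern of its first differences. We define diagrams that refine these patterns and show that a set of type $\omega^3\cdot m$ can be built from diagrams of infinite rank alone. We then show that any coloring of triples depends only on the diagram, on suitable sets. A diagram of infinite rank cannot receive a color whose homogeneous sets have bounded size, and the theorem follows. We use the terminology of~\cite{KL}, but none of its theorems.

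Two other ingredients are classical. Classifying pairs of finite sequences by the way they interleave is the method of Specker~\cite{Sp} and Larson~\cite{La}. Proving a partition relation under Martin's Axiom and then applying absoluteness is the method of~\cite{BH}. The main new step is Lemma~\ref{step}, a minimality argument reminiscent of the use of minimal left ideals in ultrafilter proofs of Ramsey theorems.

Only basic facts about ultrafilters and forcing are needed.

\begin{notation}
Sequences of the same length are ordered lexicographically, and $\Delta(r,s)$ is the least $i$ such that $r(i)\ne s(i)$. The \emph{pattern} of a finite sequence of numbers consists of its length and the relations $<$ and $=$ among its terms.

Let $U$ be an ultrafilter on $X$. If $f$ is a function on $X$ with finite range, then $\lim_{x\to U}f(x)$ is the value that $f$ takes almost everywhere. If the values of $f$ are ultrafilters on $Y$, then $\lim_{x\to U}f(x)$ is the ultrafilter $\{Z\subseteq Y\mid \{x\mid Z\in f(x)\}\in U\}$. Taking a limit along this ultrafilter is the same as taking $\lim_{x\to U}\lim_{y\to f(x)}$.
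\end{notation}

\section{Configurations and the existence rank}

\subsection{Configurations}

\begin{definition}
Let $1\le K<\omega$. A \emph{configuration of depth $K$} is a set $\X$ of strictly increasing sequences $r:K\to\omega$ such that, for $r,s\in\X$, if $r(i)=s(i')$, then $i=i'$ and $r\restriction(i+1)=s\restriction(i+1)$.
\end{definition}

We think of $r$ as a walker who goes from level $0$ to level $K$, and of $r(i)$ as the time of the step from level $i$ to level $i+1$. Two walkers travel together until they separate, and afterwards they never step at the same time.

\begin{definition}
Let $r<s$ belong to a configuration of depth $K$, and let $j=\Delta(r,s)$. List the numbers $r(i)$ and $s(i)$, $j\le i<K$, in increasing order, and cut the list into maximal \emph{runs} of numbers coming from the same sequence. The runs alternate, and the first belongs to $r$. Let $p_i$ be the level that $r$ has reached at the end of its $i$-th run, and define $q_i$ in the same way for $s$. The \emph{profile} of $(r,s)$ is
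\[
(j;\,p_1,q_1,p_2,q_2,\dots).
\]
Its last two terms are equal to $K$, and the others are smaller.

Suppose that $t>s$ is also in the configuration. The \emph{phase} of $(r,s,t)$ is $0$ if $\Delta(s,t)<j$. Otherwise it is the unique $h\ge1$ such that $q_{h-1}\le\Delta(s,t)<q_h$, where $q_0=j$. The \emph{diagram} of $(r,s,t)$ consists of its phase and the pattern of $(p_1,q_1,p_2,q_2,\dots)$.
\end{definition}

Thus the phase records the run in which $s$ separates from $t$. The diagram does not record when $t$ makes its later steps.

\begin{definition}
A configuration is \emph{monochromatic with diagram $d$} if all its increasing triples have diagram $d$. We say that $d$ has \emph{infinite rank} if there are arbitrarily large finite monochromatic configurations with diagram $d$. Their depths may vary.
\end{definition}

\begin{remark}
This is the condition that the existence rank of~\cite{KL} be $\infty$, in the case where only triples carry nontrivial colors. It matters that the rank belongs to the diagram. A diagram of phase $0$ is never the diagram of an infinite monochromatic configuration, since the numbers $\Delta(r_i,r_{i+1})$ would decrease forever. Nevertheless, such a diagram can have infinite rank.
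\end{remark}

\subsection{Diagrams of infinite rank suffice below $\omega^4$}

\begin{proposition}\label{rank}
For every $1\le m<\omega$ there is a configuration $\X_m$ of depth $4$ and order type $\omega^3\cdot m$ such that every diagram occurring in $\X_m$ has infinite rank.
\end{proposition}

\begin{proof}
Enumerate the nonempty initial segments of the members of $m\times\omega\times\omega\times\omega$ in type $\omega$. Do this so that the $m$ segments of length one come first, and every segment comes after its predecessor and after its lexicographically smaller siblings. Replace each member of $m\times\omega\times\omega\times\omega$ by the sequence of indices of its four initial segments. The result is a configuration $\X_m$ of type $\omega^3\cdot m$. Every profile in $\X_m$ satisfies
\begin{equation}\tag{$*$}
q_1=1\ \Longrightarrow\ p_1=1,
\end{equation}
because $q_1=1$ implies $j=0$, and then $r(0)<s(0)<r(1)$.

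Fix a triple in $\X_m$, with profile $(j;p_1,q_1,\dots)$ and phase $h$, and fix $n\ge3$. We describe a monochromatic configuration with the same diagram by giving a schedule for walkers $1,\dots,n$. The levels will be finitely many real numbers, which can be renumbered $0,\dots,K$ afterwards. The walkers start together at the lowest level. A \emph{move} takes one walker, or a group of walkers who have not yet separated, to a higher level. Its steps receive the next unused natural numbers.

\textbf{Case 1:} $h=0$.

Choose levels $j_n<j_{n-1}<\dots<j_1<\top$. For $2\le b\le n$, choose levels $j_b<1^b<2^b<3^b<j_{b-1}$ and put $4^b=\top$. For $b=n,\dots,2$ in turn, the walkers $1,\dots,b$ are together at level $j_b$. The group $\{1,\dots,b-1\}$, in the role of $r$, and walker $b$, in the role of $s$, perform all the runs of the given profile that precede the last run of $r$. Here a run ending at $u$ is replaced by a move to $u^b$. The group then moves to $j_{b-1}$. Finally, the walkers who are not yet at $\top$ move there, in the order $1,\dots,n$.

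Let $a<b$. These walkers separate at $j_b$ and perform the runs just described. After that, $a$ makes all its remaining steps before $b$ moves again, if it moves at all. So their profile has the required pattern. If $b<c$, then $b$ and $c$ separate at $j_c<j_b$, so the phase is $0$.

\textbf{Case 2:} $h\ge1$ and $q_h\ge2$.

Call $u\in\{1,2,3,4\}$ \emph{low} if $h\ge2$ and $u\le q_{h-1}$, and \emph{high} otherwise. Choose levels $j_1<\dots<j_{n+1}$. For low $u$, choose levels $u^a\in(j_a,j_{a+1})$, increasing in $u$. For high $u$, choose disjoint intervals $J_u$ above $j_{n+1}$, increasing in $u$, and levels $u^a\in J_u$. A high level $u^a$ does not depend on $a$, except where the table below says so.

The schedule has two parts. In the first, for $a=1,\dots,n$ in turn, the walkers $a,\dots,n$ are together at $j_a$. Walker $a$ and the group $\{a+1,\dots,n\}$ move alternately to the levels
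\[
p_1^a,\ q_1^a,\ \dots,\ q_{h-1}^a,\ p_h^a,
\]
and the group then moves to $j_{a+1}$. (For $a=n$ the group is empty.) At the end of this part, a pair $a<b$ has completed runs ending at the displayed levels, and $b$ is in its $h$-th run, at level $p_h^b$. Walker $b$ separates from all $c>b$ during this run. Hence all triples will have phase $h$.

The second part consists of rounds. In the round $\up u$, each walker $a$ moves to $u^a$, in the order $a=1,\dots,n$. The round $\dn u$ is the same in the order $a=n,\dots,1$. The table lists every possibility for the end of the given profile, using only that $q_h\ge2$ and that both $(p_i)$ and $(q_i)$ increase to $4$.
\[
\begin{array}{l|l|l}
(p_h,q_h,p_{h+1},\dots)&\text{rounds}&\text{dependence on }a\\ \hline
(4,4)&\text{none}&\\
(e,4,4)&\dn4&\\
(e,q,4,4),\ e<q&\dn q\ \up4&\\
(q,q,4,4)&\up4&\\
(3,2,4,4)&\up4&3^a\text{ decreasing}\\
(e,q,q,4,4)&\dn q\ \dn4&\\
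(1,2,3,4,4)&\dn3\ \dn4&3^a\text{ decreasing}\\
(1,3,2,4,4)&\dn2\ \dn4&2^a\text{ increasing}\\
(2,2,3,4,4)&\up3\ \dn4&\\
(1,2,2,3,4,4)&\dn2\ \dn3\ \up4&\\
(1,2,3,3,4,4)&\dn2\ \up3\ \up4&\\
(2,2,3,3,4,4)&\up3\ \up4&\\
(1,2,2,3,3,4,4)&\dn2\ \dn3\ \dn4&
\end{array}
\]

To check a row, follow a pair $a<b$ through the rounds and merge consecutive moves of the same walker. In the ten rows with an empty third column, the runs end at $p_1^a,q_1^a,p_2^a,q_2^a,\dots$, because $q_i^b=q_i^a$ for $i\ge h$. This sequence has the required pattern.

In the row $(3,2,4,4)$ the last four runs end at $3^a,3^b,4^a,4^b$, and $3^b<3^a$. Here $q_h=2$, so either $h=1$, or $h=2$ and $p_1=q_1=1$ by $(*)$. In both cases the pattern is correct. In the two remaining rows $p_h=1$, so $h=1$. The runs end at $1^a,3^b,3^a,4^b,4^a$ and at $1^a,2^b,2^a,4^b,4^a$ respectively, and these also have the required patterns.

\textbf{Case 3:} $h\ge1$ and $q_h=1$.

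Then $h=1$ and $p_1=1$ by $(*)$. The sequence $(p_2,q_2,\dots)$ has $q_2\ge2$, so it is one of the rows of the table. Choose levels as in Case~2 for that row, all of them high. Perform the first part of the schedule of Case~2, which brings every walker to the level $1^a$. Then perform the round $\up p_2$, followed by the rounds of that row. For a pair $a<b$, the first two runs end at $1^a=1^b$. The others end higher and have the pattern of $(p_2,q_2,\dots)$, as in Case~2.
\end{proof}

\section{Colorings of triples have a canonical form}\label{canonical_section}

In this section we assume $\mathrm{MA}+\neg\mathrm{CH}$, and $\Lambda$ is either $\omega_1$ or a set of $\aleph_1$ reals. Our goal is the following theorem.

\begin{theorem}\label{canonical}
Let $g:[\Lambda]^3\to2$ and $1\le K<\omega$. There is a $2$-valued function $\chi$ such that every configuration $\X$ of depth $K$ has an order embedding $r\mapsto x_r$ into $\Lambda$ satisfying
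\[
g(\{x_r,x_s,x_t\})=\chi\bigl(\text{profile of }(r,s),\ \text{phase of }(r,s,t)\bigr)
\]
for all $r<s<t$ in $\X$.
\end{theorem}

We regard $g$ as a function on $\Lambda^3$, with value $0$ on triples that are not increasing. The only property of the order that we need is the following.
\begin{itemize}
\item[$(\dagger)$] Every uncountable $R\subseteq\Lambda$ has an uncountable subset $R^-$ such that each countable subset of $R^-$ lies below uncountably many points of $R$.
\end{itemize}
For $\omega_1$, take $R^-=R$. For a set of reals, cut $R$ into two uncountable pieces and take the lower one.

The plan is to construct a tree of height $K$ with an ultrafilter at every node, and to let the walkers descend it generically. The color of a triple is then an iterated limit. The work lies in choosing the tree so that this limit depends only on the profile and the phase.

By a standard construction from $\mathrm{MA}+\neg\mathrm{CH}$ (see~\cite{Bo}), there is a selective ultrafilter $\W$ on $\omega$ generated by a $\subseteq^*$-decreasing sequence of length $\mathfrak c$. We use two of its properties.
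\begin{itemize}
\item[(W1)] If $M_n\in\W$ for $n<\omega$, then there is $M\in\W$ such that $M\setminus(n+1)\subseteq M_n$ for all $n\in M$.
\item[(W2)] If $M_\xi\in\W$ for $\xi<\omega_1$, then some $M\in\W$ is contained in $M_\xi$ for uncountably many $\xi$.
\end{itemize}
For (W2), take a member of $\W$ almost contained in every $M_\xi$ and remove a suitable finite set.

\begin{notation}
For a set $X$, let $\UU(X)$ be the smallest set of ultrafilters on $X$ that contains the principal ones and is closed under the operation $(U_n)_{n<\omega}\mapsto\lim_{n\to\W}U_n$.
\end{notation}

By induction on the construction of $U\in\UU(X)$, we see that $U$ contains a countable set, and that $\lim_{x\to U}f(x)\in\UU(Y)$ for every $f:X\to\UU(Y)$. The first half of the next proof is the known fact that iterated sums of a selective ultrafilter are Tukey reducible to it; see~\cite{DT}.

\begin{lemma}\label{uniform}
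If $U\in\UU(\Lambda^2)$ and $R\subseteq\Lambda$ is uncountable, then $g$ is constant on $Z\times R'$ for some $Z\in U$ and some uncountable $R'\subseteq R$.
\end{lemma}

\begin{proof}
We show by induction on $U$ that there is a $\subseteq$-monotone map $\phi:\W\to U$ whose range is a base of $U$. This is clear for principal $U$. If $U=\lim_{n\to\W}U_n$ and $\phi_n$ works for $U_n$, put
\[
\phi(M)=\bigcup_{n\in M}\phi_n(M\setminus(n+1)).
\]
This is a monotone map into $U$. Given $Z\in U$, choose $M_n\in\W$ with $\phi_n(M_n)\subseteq Z$ whenever $Z\in U_n$. By (W1) there is $M\in\W$, consisting of such $n$, with $M\setminus(n+1)\subseteq M_n$ for all $n\in M$. Then $\phi(M)\subseteq Z$.

Now choose, for each $z\in R$, a set $M_z\in\W$ such that $g(\cdot,\cdot,z)$ is constant on $\phi(M_z)$. Pass to uncountably many $z$ with the same constant, and apply (W2).
\end{proof}

\begin{definition}
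Let $\T_0=\Lambda$ and $\T_{l+1}=\UU(\T_l)$. The members of $\T_l$ are the \emph{trees of height $l$}. The \emph{leaf ultrafilter} $\lambda(T)$ is the principal ultrafilter at $T$ if $T\in\T_0$, and is $\lim_{A\to T}\lambda(A)$ otherwise. For $R\subseteq\Lambda$, let $[R]$ be the set of trees $T$ with $R\in\lambda(T)$. We say that $R$ \emph{lies above} $T$ if some member of $\lambda(T)$ lies entirely below $R$.

For each tree $T$ of positive height, fix a countable member of $T$ and call its elements the \emph{children} of $T$. Let $D(T)$ be the closure of $\{T\}$ under taking children. A \emph{context} is a countable set of trees.
\end{definition}

\begin{definition}
Let $S\in\T_k$ and $T\in\T_l$, and let $w$ be a word with $k$ letters $\mathsf x$ and $l$ letters $\mathsf y$. Define $S\otimes_wT\in\UU(\Lambda^2)$ as follows. If $w$ is empty, it is the principal ultrafilter at $(S,T)$. Otherwise,
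\[
S\otimes_{\mathsf xw}T=\lim_{A\to S}A\otimes_wT,\qquad
S\otimes_{\mathsf yw}T=\lim_{A\to T}S\otimes_wA.
\]
For $\tau:\T_l\to\UU(\Lambda^2)$, define $\tau^+:\T_{l+1}\to\UU(\Lambda^2)$ by $\tau^+(T)=\lim_{A\to T}\tau(A)$.

The \emph{tests over a context $C$} form the smallest family that contains the maps $T\mapsto S\otimes_wT$ for $S\in C$ and the maps $T\mapsto T\otimes_wT$, and is closed under $\tau\mapsto\tau^+$. There are countably many of them. An \emph{$l$-test} is a test with domain $\T_l$. For an $l$-test $\tau$, $A\in\T_l$, $z\in\Lambda$ and $T\in\T_{l+1}$, put
\[
\tau(A,z)=\lim_{(x,y)\to\tau(A)}g(x,y,z),\qquad
\tau[T]=\lim_{A\to T}\ \lim_{z\to\lambda(T)}\tau(A,z).
\]
If $F$ is a finite set of $l$-tests, then $F[T]\in2^F$ is the function $\tau\mapsto\tau[T]$, and $F^+(T,z)\in2^F$ is the function $\tau\mapsto\tau^+(T,z)$.
\end{definition}

Informally, $\tau[T]$ is the color of a generic triple whose last two points separate at the node $T$.

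\begin{definition}
Let $C$ be a context. Every tree of height $0$ is \emph{$C$-good}. A tree $T\in\T_{l+1}$ is \emph{$C$-good} if the following hold for $T$-almost every $B$, where $C'=C\cup D(B)$.
\begin{itemize}
\item[(G0)] Some member of $\lambda(T)$ lies above $B$.
\item[(G1)] For every $l$-test $\tau$ over $C'$, for $T$-almost every $A$, there are $Z\in\tau(A)$ and $R\in\lambda(T)$ such that $g$ is constant on $Z\times R$.
\item[(G2)] If $l\ge1$, then $\tau^+[T]=\lim_{A\to T}\tau[A]$ for every $(l-1)$-test $\tau$ over $C'$.
\item[(G3)] $T$-almost every $A$ is $C'$-good.
\end{itemize}
\end{definition}

A $C$-good tree is good for every smaller context. If its height is positive, it satisfies (G1)--(G3) with $C$ in place of $C'$.

Condition (G1) will come from Lemma~\ref{uniform}. The difficult condition is (G2). It asks that later branches of $T$ see a branch $A$ in the same colors in which the branches of $A$ see one another. To arrange it, we define a notion of a large set of trees.

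\begin{definition}\label{conditions}
A set $q\subseteq\T_{l+1}$ is \emph{closed} if $\lim_{n\to\W}a_n\in q$ whenever all $a_n\in q$. We define families $\PP_l$ of subsets of $\T_l$ by recursion on $l$. Let $\PP_0$ consist of the uncountable subsets of $\Lambda$. Suppose that $\PP_l$ has been defined, and let $p\in\PP_l$.
\begin{enumerate}
\item Suppose that $l\ge1$ and $F$ is a finite set of $(l-1)$-tests. Let $I_F(p)$ be the set of $i\in2^F$ for which there are $A\in p$ and $R\subseteq\Lambda$ such that $R$ lies above $A$, $p\cap[R]\in\PP_l$, and $F^+(A,z)=i$ for all $z\in R$.
\item A tree $T$ is \emph{$(p,C)$-good} if $T\in p$, $T$ is $C$-good and, in case $l\ge1$, $F[T]\in I_F(p)$ for every finite set $F$ of $(l-1)$-tests over $C$.
\item $N(p,C)$ is the set of $a\in\T_{l+1}$ such that $a$-almost every tree is $(p,C)$-good.
\item A set $q\subseteq\T_{l+1}$ is \emph{dense below $p$} if it meets $N(p',C)$ for every $p'\subseteq p$ in $\PP_l$ and every context $C$.
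\end{enumerate}
Let $\PP_{l+1}$ consist of the closed sets that are dense below some $p\in\PP_l$.
\end{definition}

Members of $\PP_{l+1}$ are nonempty, and a closed superset of one is again in $\PP_{l+1}$. Every set of the form $\{a\in\T_{l+1}\mid X\in a\}$ is closed; this includes $N(p,C)$ and $[R]\cap\T_{l+1}$. It follows that $I_F(p)$ shrinks when $p$ shrinks, and that $N(p,C)$ shrinks when $p$ shrinks or $C$ grows.

\begin{proposition}\label{basic}
Let $q\subseteq\T_{l+1}$ be closed and dense below $p\in\PP_l$.
\begin{enumerate}
\item If $p'\subseteq p$ is in $\PP_l$, then $q\cap N(p',C)$ is closed and dense below $p'$.
\item If $q=q^1\cup\dots\cup q^k$, then some $q^i$ is dense below some $p'\subseteq p$ in $\PP_l$.
\item If a closed set $d$ meets every $q'\subseteq q$ in $\PP_{l+1}$, then $d\cap q\in\PP_{l+1}$.
\item There is an uncountable $R\subseteq\Lambda$ such that $q\cap[R']\in\PP_{l+1}$ for every uncountable $R'\subseteq R$. If $q\subseteq[R_0]$, we may take $R\subseteq R_0$.
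\end{enumerate}
\end{proposition}

\begin{proof}
(1) follows from the monotonicity of $N$.

If (2) fails, choose $p\supseteq p_1\supseteq\dots\supseteq p_k$ in $\PP_l$ and contexts $C_i$ such that $q^i$ misses $N(p_i,C_i)$. Then $q$ misses $N(p_k,C_1\cup\dots\cup C_k)$, a contradiction.

For (3), note that by (1) the set $d$ meets $q\cap N(p',C)$ for all $p'\subseteq p$ in $\PP_l$ and all $C$.

We prove (4) by induction on $l$. There is an uncountable $R$ such that $p\cap[R']\in\PP_l$ for all uncountable $R'\subseteq R$; for $l=0$, take $R=p$. The closed set $q\cap[R']$ contains $q\cap N(p\cap[R'],\emptyset)$, so it is in $\PP_{l+1}$ by (1). If $q\subseteq[R_0]$, then $q\cap[R\setminus R_0]$ is empty. Hence $R\setminus R_0$ is countable, and we can replace $R$ by $R\cap R_0$.
\end{proof}

\begin{lemma}\label{step}
Let $q\in\PP_{l+1}$ and let $C$ be a context. Let $F$ be a finite set of $l$-tests, and let $E$ be a finite set of $(l-1)$-tests over $C$, with $E=\emptyset$ if $l=0$. There are $a\in q$ and $R\subseteq\Lambda$ such that:
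\begin{enumerate}
\item $a$-almost every tree is $C$-good;
\item $R$ lies above $a$, and $q\cap[R]\in\PP_{l+1}$;
\item $\tau^{++}(a,z)=\lim_{A\to a}\tau[A]$ for all $\tau\in E$ and $z\in R$;
\item for each $\tau\in F$ there is $Z\in\tau^+(a)$ such that $g$ is constant on $Z\times R$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to obtain (1)--(3). Indeed, Proposition~\ref{basic}(4), applied to $q\cap[R]$, then gives an uncountable subset of $R$ all of whose uncountable subsets satisfy (2) and (3). Finitely many applications of Lemma~\ref{uniform} give (4).

Suppose that $l=0$. Let $R_0$ be given by Proposition~\ref{basic}(4), let $R_0^-$ be given by $(\dagger)$, and choose $a\in q\cap[R_0^-]$. Some countable subset of $R_0^-$ belongs to $\lambda(a)$. Let $R$ be an uncountable subset of $R_0$ lying above it. Then (2) holds, and (1) and (3) are vacuous.

Suppose now that $l\ge1$. Among the $p\in\PP_l$ below which $q$ is dense, choose one for which the finite set $I_E(p)$ has the least size. Then
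\begin{equation}\tag{$**$}
I_E(p')=I_E(p)\quad\text{for all }p'\subseteq p\text{ in }\PP_l.
\end{equation}
For $a\in q\cap N(p,C)$, the value $\lim_{A\to a}E[A]$ belongs to $I_E(p)$. This partitions $q\cap N(p,C)$ into finitely many closed sets. By Proposition~\ref{basic}(1) and (2), there are $i\in I_E(p)$ and $p_1\subseteq p$ in $\PP_l$ such that
\[
q_1=\Bigl\{a\in q\cap N(p,C)\ \Big|\ \lim_{A\to a}E[A]=i\Bigr\}
\]
is dense below $p_1$.

Since $l\ge1$, trees of height $l$ are ultrafilters. So we can define $\pi:\T_{l+1}\to\T_l$ by $\pi(a)=\lim_{A\to a}A$. This map commutes with $\W$-limits, and it satisfies $\lambda(\pi(a))=\lambda(a)$ and $\tau^+(\pi(a))=\tau^{++}(a)$ for every $(l-1)$-test $\tau$. In particular, the image $\pi[q_1]$ is closed. Also, if $p'\subseteq\T_l$ is closed and $p'\in a$, then $\pi(a)\in p'$, by induction on the construction of $a$.

For every $p'\subseteq p_1$ in $\PP_l$, the set $q_1$ meets $N(p',\emptyset)$, and therefore $\pi[q_1]$ meets $p'$. By Proposition~\ref{basic}(3), the set $p_2=\pi[q_1]\cap p_1$ belongs to $\PP_l$. By $(**)$ we have $i\in I_E(p_2)$. So there are $a\in q_1$ and $R\subseteq\Lambda$ such that $R$ lies above $\pi(a)$, $p_2\cap[R]\in\PP_l$, and $E^+(\pi(a),z)=i$ for all $z\in R$.

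Now (1) holds because $a\in N(p,C)$, and (3) holds because both sides are equal to $i(\tau)$. The set $R$ lies above $a$. Finally, $q\cap[R]$ is closed and contains $q\cap N(p_2\cap[R],\emptyset)$, so it belongs to $\PP_{l+1}$ by Proposition~\ref{basic}(1).
\end{proof}

\begin{lemma}\label{existence}
For every $l$, every $q\in\PP_l$ and every context $C$, there is a $(q,C)$-good tree. Consequently, there are $\emptyset$-good trees of every height.
\end{lemma}

\begin{proof}
The first statement is trivial for height $0$, so let $q\in\PP_{l+1}$. Put $q_0=q$ and $C_0=C$. Given $q_n$ and $C_n$, choose a finite set $F_n$ of $l$-tests over $C_n$ and a finite set $E_n$ of $(l-1)$-tests over $C_n$. Apply Lemma~\ref{step} to these data to obtain $a_n\in q_n$ and $R_n$, and put
\[
q_{n+1}=q_n\cap[R_n],\qquad C_{n+1}=C_n\cup D(a_n).
\]
By bookkeeping, arrange that every $l$-test over $C_\omega=\bigcup_nC_n$ belongs to all but finitely many $F_n$, and that every $(l-1)$-test over $C_\omega$ belongs to all but finitely many $E_n$.

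Let $T=\lim_{n\to\W}a_n$. Then $T\in q$, because $q$ is closed. For each $n$ we have $R_n\in\lambda(T)$, because $a_m\in[R_n]$ for all $m>n$.

Since $R_n$ lies above $a_n$, it lies above $a_n$-almost every $B$. This gives (G0). Moreover, $T$-almost every $B$ is a child of some $a_n$, and then $C\cup D(B)\subseteq C_m$ for all $m>n$. So (G3) follows from Lemma~\ref{step}(1), and it suffices to check (G1) and (G2) for the tests over $C_\omega$.

Let $\tau$ be an $l$-test over $C_\omega$. For all large $n$ there is $Z_n\in\tau^+(a_n)$ such that $g$ has a constant value $c_n(\tau)$ on $Z_n\times R_n$. For $a_n$-almost every $A$ we have $Z_n\in\tau(A)$. This proves (G1), and it also shows that
\[
\tau[T]=\lim_{n\to\W}c_n(\tau),\qquad
c_n(\tau)=\tau^+(a_n,z)\quad\text{for }z\in R_n.
\]
If $\tau$ is an $(l-1)$-test over $C_\omega$, these formulas and Lemma~\ref{step}(3) give
\[
\tau^+[T]=\lim_{n\to\W}c_n(\tau^+)=\lim_{n\to\W}\ \lim_{A\to a_n}\tau[A]=\lim_{A\to T}\tau[A],
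\]
which is (G2). So $T$ is $C$-good.

Let $F$ be a finite set of $l$-tests over $C$. For $\W$-almost every $n$ we have $F[T]=F^+(a_n,z)$ for all $z\in R_n$. For any such $n$, the pair $a_n,R_n$ witnesses that $F[T]\in I_F(q)$. Thus $T$ is $(q,C)$-good.

For the last statement, suppose that $\T_l\in\PP_l$. By what we have proved, each $N(p,C)$ with $p\in\PP_l$ contains a principal ultrafilter, so $\T_{l+1}\in\PP_{l+1}$. Hence $\T_l\in\PP_l$ for all $l$, and the first statement applies to $q=\T_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{canonical}]
Fix an $\emptyset$-good tree $T_\emptyset$ of height $K$. By a \emph{node} of a configuration we mean a nonempty initial segment of one of its members. Distinct nodes have distinct last entries, and we order the nodes by these entries. Write $\sigma^-$ for the sequence $\sigma$ without its last entry.

If $Y$ is a finite configuration of depth $K$ with nodes $\sigma_1,\dots,\sigma_N$, in this order, let $\lim_Y$ stand for the iterated limit
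\[
\lim_{T_{\sigma_1}\to T_{\sigma_1^-}}\cdots\lim_{T_{\sigma_N}\to T_{\sigma_N^-}}.
\]
Here $T_\sigma$ ranges over trees of height $K-|\sigma|$, so $T_r\in\Lambda$ for $r\in Y$. The phrase ``almost surely'' will refer to this iterated limit. For $r<s<t$, put
\[
\hat g(r,s,t)=\lim\nolimits_{\{r,s,t\}}g(T_r,T_s,T_t).
\]

By (G3), every $T_\sigma$ is almost surely $\emptyset$-good. Let $r<s$ and $j=\Delta(r,s)$. The tree $B=T_{r\restriction(j+1)}$ is chosen before $T_{s\restriction(j+1)}$. So (G0) for $T_{s\restriction j}$ shows that $T_r<T_s$ almost surely.

\begin{claim}
The value $\hat g(r,s,t)$ depends only on the profile of $(r,s)$ and the phase of $(r,s,t)$.
\end{claim}

\begin{proof}
Let $j$ and $B$ be as above, and let $c=\Delta(s,t)$. Consider the moment at which $A=T_{s\restriction(c+1)}$ has just been chosen. The limits over the remaining nodes of $\{r,s\}$ produce an ultrafilter $\tau_c(A)$ on $\Lambda^2$. There are two cases.

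If $c<j$, then $\tau_c$ is obtained from a map $T\mapsto T\otimes_wT$ by applying ${}^+$ exactly $j-c-1$ times. So it is a test over $\emptyset$.

If $c\ge j$, then $\tau_c(A)=T_\rho\otimes_wA$, where $\rho$ is the longest initial segment of $r$ with all entries below $s(c)$. The length of $\rho$ is greater than $j$. So almost surely $T_\rho\in D(B)$, and $\tau_c$ is a test over $D(B)$. Also, $T_{s\restriction c}$ almost surely satisfies (G1) and (G2) for all tests over $D(B)$. For $c=j$ this is part of the definition of goodness. For $c>j$ it holds because, by (G3), $T_{s\restriction c}$ is almost surely $D(B)$-good.

In both cases, (G1) gives, for almost every $A$, sets $Z\in\tau_c(A)$ and $R\in\lambda(T_{s\restriction c})$ such that $g$ is constant on $Z\times R$. The nodes of $t$ of length greater than $c$ all come after $s\restriction(c+1)$. However they are interleaved with the remaining nodes of $\{r,s\}$, we have $(T_r,T_s)\in Z$ and $T_t\in R$ almost surely. So the remaining limit equals this constant, which is $\lim_{z\to\lambda(T_{s\restriction c})}\tau_c(A,z)$. It follows that $\hat g(r,s,t)$ is the iterated limit of
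\[
\tau_c[T_{s\restriction c}]
\]
over the nodes of $\{r,s\}$ whose last entries are below $s(c)$. This value depends only on $c$ and the profile of $(r,s)$. Call it $v(c)$.

Suppose that $j\le c<K-1$ and that $s(c)$ and $s(c+1)$ lie in the same run. Then $\rho$ is the same for $c$ and $c+1$, and $\tau_c=\tau_{c+1}^+$. By (G2), almost surely
\[
\tau_c[T_{s\restriction c}]=\lim_{A\to T_{s\restriction c}}\tau_{c+1}[A].
\]
Hence $v(c)=v(c+1)$, and $v$ is constant on each interval $[q_{h-1},q_h)$.

If $c+1<j$, we again have $\tau_c=\tau_{c+1}^+$, and $s\restriction(c+2)$ immediately follows $s\restriction(c+1)$ among the nodes of $\{r,s\}$. The same computation, now with tests over $\emptyset$, shows that $v$ is constant on $[0,j)$.
\end{proof}

Let $\chi$ be the function given by the claim, and let $\X$ be a configuration of depth $K$. We choose actual trees $T_\sigma$ for the nodes $\sigma$ of $\X$, in order.

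Suppose that we have reached $\sigma$, and let $Y=\{r<s<t\}\subseteq\X$ have $\sigma$ as a node. Keep the earlier choices fixed and take the limit of $g(T_r,T_s,T_t)$ over the nodes of $Y$ that follow $\sigma$. The result is a $2$-valued function $f_Y$ of $T_\sigma$. We require that
\[
f_Y(T_\sigma)=\lim_{A\to T_{\sigma^-}}f_Y(A).
\]
We make the same requirement for pairs $Y=\{r<s\}$, with the truth value of $T_r<T_s$ in place of $g$. The function $f_Y$ depends only on the nodes of $Y$ up to $\sigma$ and on the relative order of the entries of the members of $Y$. Only finitely many nodes precede $\sigma$, so there are finitely many requirements. Each holds on a set in $T_{\sigma^-}$, so $T_\sigma$ can be chosen.

Put $x_r=T_r$. For each $Y$, the value of the remaining limit is unchanged at every step. Therefore $x_r<x_s$ for $r<s$, and $g(x_r,x_s,x_t)=\hat g(r,s,t)$ for $r<s<t$.
\end{proof}

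\section{The partition relation holds below $\omega^4$}

We now combine the two preceding sections. The following is a theorem of ZFC.

\begin{theorem}\label{main}
Let $\Lambda$ be $\omega_1$ or an uncountable set of reals. Then $\Lambda\to(\alpha,n)^3$ for all $\alpha<\omega^4$ and all $n<\omega$.
\end{theorem}

\begin{lemma}\label{underMA}
Theorem~\ref{main} holds under $\mathrm{MA}+\neg\mathrm{CH}$.
\end{lemma}

\begin{proof}
We may assume that $|\Lambda|=\aleph_1$, $\alpha=\omega^3\cdot m$ and $n\ge3$. Suppose that $g:[\Lambda]^3\to2$ has no homogeneous set of size $n$ in color $1$. Let $\X_m$ be given by Proposition~\ref{rank}, and let $\mathcal D$ be the finite set of diagrams occurring in it. For each $d\in\mathcal D$, fix a monochromatic configuration $\mathcal Y_d$ of size $n$ with diagram $d$. Let $k$ bound the depths of $\X_m$ and of all the $\mathcal Y_d$.

Let $K$ be large, and let $\chi$ be given by Theorem~\ref{canonical}. For $d\in\mathcal D$, a profile of depth $K$ with the pattern specified by $d$ is determined by the set of its terms below $K$, including $j$. The size of this set depends only on $d$. So $\chi$ induces, for each $d\in\mathcal D$, a $2$-coloring of the subsets of $K$ of that size. By the finite Ramsey theorem, if $K$ was chosen large enough, some set $\{l_0<\dots<l_{k-1}\}\subseteq K$ is homogeneous for all these colorings. Let $\chi(d)$ be its color for $d$.

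A configuration of depth $k'\le k$ can be stretched to depth $K$ as follows. Put $l_i'=l_i$ for $i<k'$ and $l'_{k'}=K$. Begin every sequence with $0,\dots,l_0-1$, and replace the entry $r(i)$ by $l'_{i+1}-l'_i$ consecutive integers starting at $K\cdot(r(i)+1)$. This preserves the order and the diagrams, and it replaces the level $i$ by $l'_i$ in every profile.

Hence Theorem~\ref{canonical} gives order embeddings of $\X_m$ and of each $\mathcal Y_d$ into $\Lambda$ under which every triple with diagram $d$ receives the color $\chi(d)$. The image of $\mathcal Y_d$ is a homogeneous set of size $n$, so $\chi(d)=0$ for every $d\in\mathcal D$. Therefore the image of $\X_m$ is homogeneous in color $0$, and it has order type $\omega^3\cdot m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the absoluteness argument of~\cite{BH}. We may assume that $\alpha$ is infinite. Suppose that $g:[\Lambda]^3\to2$ has no homogeneous set of size $n$ in color $1$. Enumerate $\alpha$ as $\{\xi_i\mid i<\omega\}$ without repetitions. Let $S$ be the tree of finite sequences $(x_0,\dots,x_{i-1})$ from $\Lambda$ such that the map $\xi_{i'}\mapsto x_{i'}$ is strictly increasing and its range is homogeneous in color $0$. There is a homogeneous set of type $\alpha$ in color $0$ if and only if $S$ has an infinite branch.

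Pass to a ccc forcing extension satisfying $\mathrm{MA}+\neg\mathrm{CH}$. There $\Lambda$ is still $\omega_1$ or an uncountable set of reals, and $g$ still has no homogeneous set of size $n$ in color $1$. By Lemma~\ref{underMA}, $S$ has an infinite branch in the extension. So $S$ has no ordinal rank function in the ground model, and it has an infinite branch there as well.
\end{proof}

\section{A diagram of finite rank at $\omega^4$}

We finish by showing that the bound in Proposition~\ref{rank} is exact. Let $d^*$ be the diagram with phase $1$ and the pattern of $(2,1,3,2,4,4)$. By the claim below, giving color $1$ to exactly the triples with diagram $d^*$ produces a coloring of the form described in Theorem~\ref{canonical}. On no configuration does it have a homogeneous set of size $4$ in color $1$ or of type $\omega^4$ in color $0$. This is not a coloring of $[\omega_1]^3$, so it does not refute $\omega_1\to(\omega^4,4)^3$. It shows that a proof would need more than configurations of a fixed finite depth and the form given by Theorem~\ref{canonical}.

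\begin{claim}
Every configuration of order type at least $\omega^4$ contains a triple with diagram $d^*$. No configuration of size $4$ is monochromatic with diagram $d^*$.
\end{claim}

\begin{proof}
Suppose that a set of sequences of length $K$ has type at least $\omega^k$, where $k\ge1$, and group its members by their first entries. Either one group has type at least $\omega^k$, or infinitely many groups have type at least $\omega^{k-1}$. By induction on $K$ and the pigeonhole principle, there is a subset whose tree of initial segments branches infinitely at every node on $k$ fixed levels, and nowhere else.

Apply this with $k=4$ and levels $l_0<l_1<l_2<l_3$. Starting from the node on level $l_0$, extend $r$ and $s$ alternately to the levels $l_2,l_1,l_3,l_2,K,K$, each time using entries larger than all those used before. Let $t>s$ separate from $s$ at level $l_0$. Then $(r,s,t)$ has diagram $d^*$.

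Now suppose that $r_1<r_2<r_3<r_4$ is monochromatic with diagram $d^*$. Let $\ell_a(u)$ be the number of entries of $r_a$ below $u$, let $e_a$ be the last entry of $r_a$, and let $u_{ab}=r_b(\Delta(r_a,r_b))$. For $a<b\le3$, the pattern gives
\[
e_a<e_b,\qquad \ell_b(e_a)=\ell_a(u_{ab}),\qquad
\ell_b(u)<\ell_a(u)\ \text{ for }u_{ab}\le u\le e_a.
\]
All phases are $1$, so $\Delta(r_1,r_3)=\Delta(r_1,r_2)\le\Delta(r_2,r_3)\le\Delta(r_3,r_4)$. Since $(r_1,r_3,r_4)$ has phase $1$, the entry $u=u_{23}$ lies in the first run of $r_3$ in the pair $(r_1,r_3)$. Hence $u_{12}\le u\le e_1$ and $\ell_1(u)=\ell_1(u_{13})$. But then
\[
\ell_2(u)=\ell_3(e_2)\ge\ell_3(e_1)=\ell_1(u_{13})=\ell_1(u),
\]
which contradicts $\ell_2(u)<\ell_1(u)$.
\end{proof}

\end{document}
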